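\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\up}{\nearrow}
\newcommand{\MB}{\mathbf{MB}}
\newcommand{\mbD}{(\mathrm{Set}^{\mathbf{mb}}_\Delta)_{/\DD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
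\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}

\title{On the cofinality criterion for $\infty$-bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abell\'an and Stern showed that a functor of marked $\infty$-bicategories is cofinal for partially lax colimits exactly when it induces equivalences between localized lax slices. They also reformulated this condition in terms of initial objects. We give a short proof of both characterizations which needs neither a Grothendieck construction nor free fibrations. The key step is that pullback along an inner coCartesian fibration preserves weak equivalences, and this reduces to two lemmas about ordinary $\infty$-categories lying over a simplex.

\medskip\noindent
\textbf{Keywords}: Cofinality, Quillen's Theorem A, partially lax colimit, $(\infty,2)$-category.

\medskip\noindent
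\textbf{MSC}: 18N65, 18N60, 18N40.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Partially lax colimits}

A cone under a diagram $F\colon\CC\to\mathbb{A}$ of $(\infty,2)$-categories has a leg $\alpha_c\colon F(c)\to a$ for each object $c$, and a 2-morphism $\alpha_b\Rightarrow\alpha_c\circ F(e)$ for each morphism $e\colon b\to c$. Before asking for a universal cone, one has to decide which of these 2-morphisms must be invertible. The decision is recorded by marking some of the morphisms of $\CC$, and the resulting universal cones are the \emph{partially lax colimits} of \cite{Ab,Berman,GHL}.

The marking already matters for a single functor $A\to B$ of $\infty$-categories, seen as a diagram on $\Delta^1$. If the edge is marked, the colimit is $B$. If it is not, the colimit is the mapping cylinder $(\Delta^1\times A)\amalg_{\{1\}\times A}B$. The inclusion of a terminal object is therefore not always cofinal, and the contractibility condition in Quillen's Theorem A has to be replaced by something finer.

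\subsection{The cofinality theorem}

A functor $f\colon\CC^\dagger\to\DD^\dagger$ of marked $\infty$-bicategories is \emph{marked cofinal} when restricting diagrams along $f$ leaves their partially lax colimits unchanged. Formally, one asks that $f$ be a weak equivalence in a model structure for fibrations over $\DD$ (Definition~\ref{def:cofinal}).

The criterion is phrased in terms of the lax slices $\CC^\dagger_{d\up}$ for $d\in\DD$. An object of this slice is a pair $(c,u\colon d\to f(c))$. A morphism $(c,u)\to(c',v)$ consists of a morphism $\alpha\colon c\to c'$ and a 2-morphism $f(\alpha)\circ u\Rightarrow v$, and it is marked if the former is marked and the latter is invertible. We write $L_W$ for the $\infty$-category obtained by inverting the marked morphisms and all 2-morphisms. The following result is proved below as Theorem~\ref{thm:main}.

\begin{thm*}[Abell\'an--Stern \cite{AS}]
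For a functor $f\colon\CC^\dagger\to\DD^\dagger$ of marked $\infty$-bicategories, conditions (1), (2) and (3) are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item $f$ is marked cofinal.
\item $L_W(\CC^\dagger_{d\up})\to L_W(\DD^\dagger_{d\up})$ is an equivalence for all $d\in\DD$.
\item
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For each $d$, some $u\colon d\to f(c)$ is initial both in $L_W(\CC^\dagger_{d\up})$ and in $L_W(\DD^\dagger_{d\up})$.
\item If $u\colon d\to f(c)$ is marked, then $(c,u)$ is initial in $L_W(\CC^\dagger_{d\up})$.
\item If $e\colon d\to b$ is marked, then precomposition with $e$ sends initial objects of $L_W(\CC^\dagger_{b\up})$ to initial objects of $L_W(\CC^\dagger_{d\up})$.
\end{enumerate}
\end{enumerate}
\end{thm*}

For $\infty$-categories with every edge marked, this is Joyal's form of Theorem A \cite[Theorem 4.1.3.1]{HTT}.

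We prove the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$. Since $\CC^\dagger_{d\up}$ is the pullback to $\CC$ of an inner coCartesian fibration over $\DD$, the first implication is a special case of the next statement (Theorem~\ref{thm:basechange}).

\begin{thm*}
Let $E\to\DD$ be an inner coCartesian fibration. Every weak equivalence $K\to K'$ over $\DD$ induces an equivalence $L_W(K\times_\DD E)\to L_W(K'\times_\DD E)$.
\end{thm*}

This only has to be checked on the generating anodyne maps. Outer horns are handled by a deformation retraction, and inner horns reduce to outer horns by means of a mapping cylinder. A second deformation retraction then identifies $L_W(\CC^\dagger_{d\up})$ with the fibre over $d$ of an arbitrary fibrant replacement of $\CC^\dagger$, which gives $(2)\Rightarrow(3)$. Finally, $(3)\Rightarrow(1)$ follows from the 2-out-of-6 property, applied to the fibrewise initial objects of that replacement.

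\subsection{Earlier proofs}

The criterion was conjectured in \cite{ASA}, proved for marked $\infty$-categories in \cite{Ab}, and proved in general in \cite{AS}. The last of these proofs constructs the free 2-Cartesian fibration on $f$ and shows by a filtration that its unit is anodyne. It then computes the fibres of a fibrant replacement using the $\infty$-bicategorical Grothendieck construction of \cite{AS2}, and invokes a fibrewise criterion for equivalences. Abell\'an, Haugseng and Martini \cite[\S5.5]{AHM} treat cofinality model-independently, as an application of their theory of decorated $(\infty,2)$-categories and partial fibrations, which includes free fibrations. Gepner and Heine \cite{GH} deduce a Theorem A for $(\infty,\infty)$-categories from a Grothendieck construction and a formula for lax colimits.

In each case the criterion is drawn from a substantial general theory. The proof given here treats one object $d$ at a time, and never has to assemble the slices into a functor or a fibration. From $(\infty,2)$-category theory it takes two facts: the existence of the model structure in which cofinality is defined, and the fact that a slice is a fibration.

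Several of its ideas are borrowed. The plan of combining base change with a retraction of the slice onto the fibre comes from the proof of Theorem A by smooth functors, due to Joyal and Lurie \cite[\S\S4.1.2--4.1.3]{HTT}; see also \cite[\S4.4]{Cis}. The use of cylinders for inner horns is modelled on the mapping simplices of \cite[\S3.2.2]{HTT}. Pullback along fibrations of $(\infty,2)$-categories is also studied in \cite{AHM}, and we make no claim that the statement of Theorem~\ref{thm:basechange} is new. The idea of passing to fibrewise initial objects, together with the statement of Proposition~\ref{prop:initial}, is taken from \cite{AS}, where it extends \cite[Proposition 2.4.4.9]{HTT}. We prove that proposition by a different argument, and no result of \cite{AS} is assumed.

\subsection{Variances}

We keep the variance of \cite{AS}, so colimits are outer colimits in the sense of \cite{GHL} and are governed by outer Cartesian fibrations. The slices have the complementary variance, and in particular are inner fibrations of simplicial sets. Their restriction to any simplex of $\DD$ is thus an $\infty$-category, even if the triangles of that simplex are not thin. This is why ordinary $\infty$-category theory suffices for the key step.

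\section{Preliminaries}

We use the elementary theory of $\infty$-categories and (co)Cartesian edges freely, following \cite{HTT}. For scaled simplicial sets and $\infty$-bicategories we follow \cite{Lur}. Beyond these, the proof rests on three quoted results:
\begin{itemize}[nosep]
\item the model structure on marked biscaled simplicial sets (Theorem~\ref{thm:model});
\item the fibrancy of slices (Proposition~\ref{prop:slice});
\item the description of a coCartesian fibration over $\Delta^1$ as a cylinder (Proposition~\ref{prop:cyl}).
\end{itemize}
An $\infty$-bicategory $\DD$ is fixed throughout.

\subsection{Marked biscaled simplicial sets and outer Cartesian fibrations}

An \emph{$\MB$ simplicial set} is a simplicial set with a collection of \emph{marked} edges and two collections of triangles, called \emph{thin} and \emph{lean}. Each collection contains the degenerate simplices, and thin triangles are lean. Maps preserve all three collections. We write $\mbD$ for the category of $\MB$ simplicial sets over $\DD$, where $\DD$ keeps its thin triangles and has all edges marked and all triangles lean.

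\begin{definition}[{\cite[Definition 3.4]{AS1}}]\label{def:anodyne}
The \emph{anodyne} maps form the weakly saturated class generated by the following maps, whose labels we retain from \cite{AS1}.
\begin{itemize}[leftmargin=3em,itemsep=1pt]
\item[(A1)] $\Lambda^n_i\to\Delta^n$ for $0<i<n$, with $\Delta^{\{i-1,i,i+1\}}$ thin.
\item[(A3)] $\Lambda^n_0\amalg_{\Delta^{\{0,1\}}}\Delta^0\to\Delta^n\amalg_{\Delta^{\{0,1\}}}\Delta^0$ for $n\geq2$, with $\Delta^{\{0,1,n\}}$ lean.
\item[(A4)] $\Lambda^n_n\to\Delta^n$ for $n\geq 2$, with $\Delta^{\{n-1,n\}}$ marked and $\Delta^{\{0,n-1,n\}}$ lean.
\item[(A5)] $\Lambda^1_1=\{1\}\to\Delta^1$, with the edge marked.
\item[(S1)] The map marking the long edge of a thin triangle whose two other edges are marked.
\item[(E)] The maps marking every edge of a Kan complex all of whose triangles are thin. It is enough to use the nerve of the free isomorphism.
\end{itemize}
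There are five further families, (A2) and (S2)--(S5), which are isomorphisms on underlying marked simplicial sets. The map (S2) makes a lean triangle thin. The maps (S3)--(S5) take a 3-simplex as in (A1), (A3) or (A4), in which the three faces of the horn are lean, and make the fourth face lean. The form of (A2) will not matter.
\end{definition}

\begin{theorem}[{\cite[\S3, Theorem 3.38]{AS1}}]\label{thm:model}
The category $\mbD$ has a model structure whose cofibrations are the monomorphisms, and whose fibrant objects are the maps $X\to\DD$ with the right lifting property against anodyne maps. Anodyne maps are weak equivalences.
\end{theorem}

\begin{definition}\label{def:cofinal}
Let $\DD^\dagger$ denote $\DD$ equipped with a marking. We regard a marked scaled simplicial set over $\DD$ as an object of $\mbD$ by making every triangle lean. A map $f\colon\CC^\dagger\to\DD^\dagger$ is \emph{marked cofinal} if it is a weak equivalence in $\mbD$.
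\end{definition}

\begin{remark}
This is the definition for which the theorem is stated and proved in \cite[\S3.2]{AS}. As explained there, its interpretation in terms of colimits is \cite[Theorem 5.4.4]{GHL}.
\end{remark}

\begin{definition}
An \emph{outer Cartesian fibration} is a fibrant object $X\to\DD$ in which every triangle is lean.
\end{definition}

By (S2), a triangle of such an $X$ is thin as soon as its image in $\DD$ is. Hence a horn of type (A1) can be filled whenever the specified triangle is thin in $\DD$, and the leanness conditions in (A3) and (A4) hold automatically.

\begin{lemma}\label{lem:replace}
If every triangle of $K\in\mbD$ is lean, there is an anodyne map from $K$ to an outer Cartesian fibration.
\end{lemma}

\begin{proof}
The small object argument gives a map $K\to X$ with $X$ fibrant, built by attaching generators one at a time. We show inductively that all attached triangles are lean in $X$. Only horns of dimension $2$ or $3$ contribute a new nondegenerate triangle. In dimension $2$ it is lean by the definition of the generator. In dimension $3$ the other three faces are lean in $X$ by induction, so (S3)--(S5) apply.
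\end{proof}

\begin{lemma}\label{lem:cart}
Let $X\to\DD$ be an outer Cartesian fibration, and let $S\to\DD$ be a map of simplicial sets sending every triangle to a thin one. Then $X\times_\DD S\to S$ is a Cartesian fibration, and an edge is Cartesian if and only if it is marked in $X$.
\end{lemma}

\begin{proof}
The map is an inner fibration by (A1). Marked edges are Cartesian by (A4), and there are enough of them by (A5). Any Cartesian edge is therefore a composite of an equivalence in a fibre and a marked edge, so it is marked by (E) and (S1).
\end{proof}

In particular each fibre $X_d$ is an $\infty$-category with its equivalences marked, and each edge $e\colon d\to b$ has a transport functor $e^*\colon X_b\to X_d$. Taking $S=\Delta^2$ gives $(u\circ e)^*\simeq e^*u^*$, where $u\circ e$ is the long edge of any thin triangle on $e$ and $u$. Maps of outer Cartesian fibrations preserve marked edges, so they commute with transport up to equivalence.

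\subsection{Localizations, slices and cylinders}

For a marked simplicial set $P$ and an $\infty$-category $Y$, let $\Fun^\dagger(P,Y)\subseteq\Fun(P,Y)$ be the full subcategory of maps sending marked edges to equivalences. A \emph{marked equivalence} is a map inducing an equivalence on $\Fun^\dagger(-,Y)$ for every $Y$. These are the weak equivalences of a model structure whose cofibrations are the monomorphisms \cite[Proposition 3.1.3.7]{HTT}.

The \emph{localization} $P\to L_W(P)$ is a marked equivalence to an $\infty$-category with its equivalences marked. It is essentially surjective. A functor from an $\infty$-bicategory to an $\infty$-category is just a map of the underlying simplicial sets. Hence the localization of a marked $\infty$-bicategory is that of its underlying marked simplicial set, and we can ignore the scalings of the slices.

\begin{definition}
An \emph{inner coCartesian fibration} is an inner fibration of simplicial sets $E\to\DD$ whose pullback to every thin triangle, and hence to every edge, is a coCartesian fibration. We mark the locally coCartesian edges of $E$. For a marked or $\MB$ simplicial set $K$ over $\DD$, we put $E_K=K\times_\DD E$, and mark an edge when both of its components are marked.
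\end{definition}

\begin{definition}\label{def:slice}
A \emph{Gray homotopy} is a map of simplicial sets $H\colon\Delta^1\times B\to\DD$ which, for every edge $b\to b'$ of $B$, sends the triangle $(0,b)\to(1,b)\to(1,b')$ to a thin triangle. Its ends are denoted $H_0$ and $H_1$.

For $d\in\DD$, let $\DD^\sharp_{d\up}$ be the simplicial set such that a map $B\to\DD^\sharp_{d\up}$ is a Gray homotopy with $H_0$ constant at $d$. It maps to $\DD$ by $H\mapsto H_1$. An edge is marked if both triangles of the corresponding square are thin. For $K$ over $\DD$, we define the marked simplicial set
\[
K_{d\up}=K\times_\DD\DD^\sharp_{d\up}.
\]
\end{definition}

The triangles specified here are exactly the nondegenerate thin triangles of the Gray product $\Delta^1\otimes\Delta^n_\flat$ when $B=\Delta^n$ and $b\neq b'$. So for $K=\CC^\dagger$ we obtain the underlying marked simplicial set of the slice used in \cite{AS}. Its vertices are the pairs $(c,u\colon d\to f(c))$. Precomposition with an edge $e$ sends $(c,u)$ to $(c,u\circ e)$, and only this effect on objects enters condition (3).

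\begin{proposition}[{\cite[Proposition 4.1.6]{Lur}}]\label{prop:slice}
The map $\DD^\sharp_{d\up}\to\DD$ is an inner coCartesian fibration, and its locally coCartesian edges are the marked edges of Definition~\ref{def:slice}.
\end{proposition}

\begin{proposition}[{\cite[Tag 024P]{Ker}}]\label{prop:cyl}
Let $M\to\Delta^1$ be a coCartesian fibration of $\infty$-categories. Let $h\colon\Delta^1\times M_0\to M$ be a map over $\Delta^1$ which starts at the inclusion of $M_0$ and whose components are coCartesian. Then $h$ induces a categorical equivalence
\[
(\Delta^1\times M_0)\amalg_{\{1\}\times M_0}M_1\longrightarrow M.
\]
\end{proposition}

\section{The main theorem}

We first prove that slicing preserves weak equivalences. We then compute the slices of a fibration, and finally study fibrewise initial objects.

\subsection{Base change along inner coCartesian fibrations}

\begin{theorem}\label{thm:basechange}
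Let $E\to\DD$ be an inner coCartesian fibration. Then $K\mapsto E_K$ sends weak equivalences of $\mbD$ to marked equivalences.
\end{theorem}

The proof needs one lemma for outer horns and one for inner horns. Both concern $\infty$-categories only.

\begin{notation}
Given $F\to\Delta^n$, we write $F_A$ for the preimage of $A\subseteq\Delta^n$ and $F_j$ for the fibre over $j$. Given maps $\varphi,\psi$ from a simplicial set $P$ to an $\infty$-category $Y$, we write $\Nat_P(\varphi,\psi)$ for the mapping space in $\Fun(P,Y)$. Restrictions of $\varphi$ and $\psi$ keep the same names.
\end{notation}

\begin{lemma}\label{lem:outer}
Let $n\geq1$ and let $F\to\Delta^n$ be an inner fibration whose restriction to $\Delta^{\{n-1,n\}}$ is a coCartesian fibration. Mark the locally coCartesian edges over $n-1\to n$, and put $F'=F_{\Lambda^n_n}$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item The inclusion $F'\to F$ is a marked equivalence.
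\item If $\varphi,\psi\colon F\to Y$ are functors and $\psi$ inverts the marked edges, then $\Nat_F(\varphi,\psi)\to\Nat_{F'}(\varphi,\psi)$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F''\subseteq F$ be the full subcategory of objects not lying over $n-1$. It is contained in $F'$. An object $x\in F_{n-1}$ has no maps to objects over $j<n-1$, so a marked edge from $x$ to $F_n$ is a reflection of $x$ into $F''$. By \cite[Proposition 5.2.7.8]{HTT}, the inclusion of $F''$ has a left adjoint $L$, and $L$ inverts the marked edges. Let $h\colon\Delta^1\times F\to F$ be the unit. Its components are marked edges at objects of $F_{n-1}$, and equivalences within a fibre at objects of $F''$.

On the base, $h$ moves the vertex $n-1$ to $n$ and fixes the other vertices. It therefore preserves the preimage of every face containing $n$. In particular it restricts to a homotopy on $F'$ and on $F''$.

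Let $P$ be either $F'$ or $F$. If $\psi\colon P\to Y$ inverts the marked edges, then $\psi h\colon\psi\to\psi L$ is an equivalence. Hence precomposition with $L$ is inverse to the restriction $\Fun^\dagger(P,Y)\to\Fun(F'',Y)$. For such a $\psi$ and any $\varphi$, the restriction $\Nat_P(\varphi,\psi)\to\Nat_{F''}(\varphi,\psi)$ has the homotopy inverse
\[
\beta\longmapsto(\psi h)^{-1}\circ\beta L\circ\varphi h.
\]
Indeed, precomposition with $h$ gives a homotopy $\beta L\circ\varphi h\simeq\psi h\circ\beta$, natural in $\beta$, both on $P$ and on $F''$. Both claims now follow by 2-out-of-3 from the inclusions $F''\subseteq F'\subseteq F$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $0<i<n$ and let $F\to\Delta^n$ be a locally coCartesian fibration whose restriction to $\Delta^{\{i-1,i,i+1\}}$ is a coCartesian fibration. Then $F_{\Lambda^n_i}\to F$ is a categorical equivalence.
\end{lemma}

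\begin{proof}
We use induction on $n$. Identify $\Delta^{n-1}$ with the face opposite to $n$, and put $G=F_{\Delta^{n-1}}$. Consider the map $F\to\Delta^1$ with fibres $G$ and $F_n$. The mapping space from $x\in F_j$ to $y\in F_n$ is computed over the edge $j\to n$, so a locally coCartesian edge over $j\to n$ is coCartesian for $F\to\Delta^1$. Thus $F\to\Delta^1$ is a coCartesian fibration. Choose a homotopy $h\colon\Delta^1\times G\to F$ with such edges as components, from the inclusion to a functor $\tau\colon G\to F_n$.

For every simplicial subset $A\subseteq\Delta^{n-1}$, the homotopy $h$ induces a map
\begin{equation}\label{eq:cyl}
(\Delta^1\times F_A)\amalg_{\{1\}\times F_A}F_n\longrightarrow F_{A\star\{n\}}.
\end{equation}
This is a categorical equivalence. It is an isomorphism if $A$ is empty, and Proposition~\ref{prop:cyl} applies if $A$ is a face. Any other $A$ is a union of two smaller simplicial subsets. Both sides of \eqref{eq:cyl} turn this union into a pushout along monomorphisms, so the claim follows by induction on the size of $A$.

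Now fix an $\infty$-category $Y$ and functors $\varphi\colon G\to Y$ and $\psi\colon F_n\to Y$. By \eqref{eq:cyl}, the fibre over $(\varphi,\psi)$ of the Kan fibration
\[
\Fun(G\cup F_{A\star\{n\}},Y)^\simeq\longrightarrow\Fun(G\amalg F_n,Y)^\simeq
\]
is equivalent to $\Nat_{F_A}(\varphi,\psi\tau)$, naturally in $A$. The union $G\cup F_{A\star\{n\}}$ equals $F$ when $A=\Delta^{n-1}$, and equals $F_{\Lambda^n_i}$ when $A=\Lambda^{n-1}_i$. It therefore suffices to show that
\[
\Nat_G(\varphi,\psi\tau)\longrightarrow\Nat_{G'}(\varphi,\psi\tau),\qquad G'=G_{\Lambda^{n-1}_i},
\]
is a homotopy equivalence.

If $i<n-1$, then $G'\to G$ is a categorical equivalence by induction, and we are done. If $i=n-1$, we apply Lemma~\ref{lem:outer}(b) to $G$. For this we must check that $\tau$ inverts every locally coCartesian edge $x\to y$ over $n-2\to n-1$. The homotopy $h$ gives a square
\[
\begin{tikzcd}[sep=small]
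x\arrow[r]\arrow[d]&y\arrow[d]\\
\tau x\arrow[r]&\tau y
\end{tikzcd}
\]
in the coCartesian fibration over $\Delta^{\{n-2,n-1,n\}}$. Its top and vertical edges are coCartesian. So the bottom edge is coCartesian too, and it is an equivalence because it lies in $F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basechange}]
We begin with anodyne maps. The functor $K\mapsto E_K$ preserves colimits and monomorphisms, so it is enough to treat a generator $A\to B$ over $\DD$. Marked edges lying over degenerate edges of $B$ are equivalences in the fibres of $E$. Every map to an $\infty$-category inverts them, so they can be disregarded.
\begin{itemize}[leftmargin=5.5em,itemsep=2pt]
\item[(A1)] This is Lemma~\ref{lem:inner}.
\item[(A4), (A5)] This is Lemma~\ref{lem:outer}(a).
\item[(A3)] As a map of marked simplicial sets over $\DD$, the generator is a pushout of $\Lambda^n_0\to\Delta^n$ with the edge $0\to1$ marked. That edge is degenerate in $\DD$, so the restriction of $E$ to it is a product with $\Delta^1$, in which Cartesian and coCartesian edges coincide. Apply Lemma~\ref{lem:outer}(a) to the opposite simplicial sets.
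\item[(S1), (E)] Every triangle of $B$ is thin, so $E_B\to B$ is a coCartesian fibration \cite[Proposition 2.4.2.8]{HTT}. The map $E_A\to E_B$ only enlarges the marking. For (S1), each newly marked edge is a composite of two marked edges. For (E), it is a coCartesian edge over an equivalence, and hence an equivalence.
\end{itemize}
The remaining generators are sent to isomorphisms.

Next let $X\to X'$ be a trivial fibration in $\mbD$. Its underlying map of marked simplicial sets lifts against all monomorphisms, as one sees by giving them the minimal scalings. The same then holds for its pullback $E_X\to E_{X'}$, which is thus a marked equivalence. By Ken Brown's lemma \cite[Lemma 1.1.12]{Hov}, every weak equivalence between fibrant objects is sent to a marked equivalence.

Finally, let $K\to K'$ be any weak equivalence. Choose anodyne maps $K\to X$ and $K'\to X'$ with fibrant targets, and extend the given map to a weak equivalence $X\to X'$. The theorem follows by 2-out-of-3.
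\end{proof}

\subsection{Slices and fibres}

We write $\pi_0,\dots,\pi_m$ for the top simplices of the prism $\Delta^1\times\Delta^m$, where
\[
\pi_j=\bigl((0,0),\dots,(0,j),(1,j),\dots,(1,m)\bigr).
\]
The next lemma is an instance of the lifting of lax transformations in \cite[\S2]{GHL}. We include its proof, which is the usual filtration of a prism \cite[Proposition 2.1.2.6]{HTT}.

\begin{lemma}\label{lem:lift}
Let $X\to\DD$ be an outer Cartesian fibration. Let $H\colon\Delta^1\times B\to\DD$ be a Gray homotopy which is constant on $A\subseteq B$, and let $x\colon B\to X$ lift $H_1$. Then $H$ lifts to a homotopy $\widetilde H\colon\Delta^1\times B\to X$ which ends at $x$, is constant on $A$, and has marked components.
\end{lemma}

\begin{proof}
Start with the constant homotopy on $A$, and extend over the remaining nondegenerate simplices of $B$ in order of dimension. For a vertex, use (A5). For an $m$-simplex with $m\geq1$, we must extend from $(\Delta^1\times\partial\Delta^m)\cup(\{1\}\times\Delta^m)$ to the prism. Attach $\pi_0,\dots,\pi_m$ in this order, so that $\pi_j$ is attached along $\Lambda^{m+1}_{j+1}$. For $j<m$, the triangle $(0,j)\to(1,j)\to(1,j+1)$ is thin in $\DD$, so (A1) applies. For $j=m$, the last edge $(0,m)\to(1,m)$ is marked, so (A4) applies.
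\end{proof}

\begin{construction}\label{con:kappa}
Let $\ev\colon\Delta^1\times\DD^\sharp_{d\up}\to\DD$ be the tautological Gray homotopy, and consider
\[
\Delta^1\times\bigl(\Delta^1\times\DD^\sharp_{d\up}\bigr)\longrightarrow\DD,\qquad(t,s,v)\longmapsto\ev(\min(t,s),v).
\]
This is a Gray homotopy in $t$. Indeed, the triangle associated with an edge $(s,v)\to(s',v')$ is the image under $\ev$ of $(0,v)\to(s,v)\to(s',v')$, which is degenerate if $s=0$ and thin if $s=1$. We obtain a map of simplicial sets
\[
\kappa\colon\Delta^1\times\DD^\sharp_{d\up}\longrightarrow\DD^\sharp_{d\up}
\]
lying over $\ev$. It is a homotopy from the constant map at $\id_d$ to the identity, and it is constant on $\id_d$. Its component at a vertex $u$ is the square $u\circ\min$. Both triangles of this square are degenerate, so the component is marked in $\DD^\sharp_{d\up}$.
\end{construction}

\begin{lemma}\label{lem:id}
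For any marking $\DD^\dagger$, the object $\id_d$ is initial in $L_W(\DD^\dagger_{d\up})$.
\end{lemma}

\begin{proof}
Put $Y=L_W(\DD^\dagger_{d\up})$ and let $z\in Y$ be the image of $\id_d$. Under $\Fun(Y,Y)\simeq\Fun^\dagger(\DD^\dagger_{d\up},Y)$, the homotopy $\kappa$ gives a natural transformation $\varepsilon$ from the constant functor at $z$ to $\id_Y$, with $\varepsilon_z\simeq\id_z$. The identity of $\operatorname{Map}_Y(z,y)$ is then homotopic to $a\mapsto a\circ\varepsilon_z$, which by naturality is homotopic to the constant map at $\varepsilon_y$. So this mapping space is contractible.
\end{proof}

\begin{proposition}\label{prop:fibre}
Let $X\to\DD$ be an outer Cartesian fibration. The inclusion $\iota\colon X_d\to X_{d\up}$, $x\mapsto(x,\id_d)$, is a marked equivalence. It has a homotopy inverse sending $(x,u)$ to $u^*x$.
\end{proposition}

\begin{proof}
Pull $\ev$ back to a Gray homotopy $H\colon\Delta^1\times X_{d\up}\to\DD$. It is constant on $X_d$, and the projection $X_{d\up}\to X$ lifts $H_1$. Let $\widetilde H$ be the lift given by Lemma~\ref{lem:lift}. Its initial end is a map $r\colon X_{d\up}\to X_d$ with $r\iota=\id$ and $r(x,u)\simeq u^*x$.

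Let $e$ be a marked edge of $X_{d\up}$. All triangles of the square $H(\Delta^1\times e)$ are thin, so $X$ restricts to a Cartesian fibration over it by Lemma~\ref{lem:cart}. The three sides of $\widetilde H(\Delta^1\times e)$ other than $r(e)$ are marked, hence Cartesian. By \cite[Proposition 2.4.1.7]{HTT}, $r(e)$ is Cartesian too. Thus $r$ preserves marked edges.

The homotopies $\widetilde H$ and $\kappa$ both lie over $\ev$. Together they define a homotopy on $X_{d\up}=X\times_\DD\DD^\sharp_{d\up}$ from $\iota r$ to the identity, with marked components. Hence $\iota$ and $r$ induce inverse equivalences on $\Fun^\dagger(-,Y)$ for every $Y$.
\end{proof}

\subsection{Initial objects and cofinality}

For an outer Cartesian fibration $X\to\DD$, let $\widehat X\subseteq X$ consist of the simplices all of whose vertices are initial in their fibres.

\begin{proposition}\label{prop:initial}
If every fibre of $X$ has an initial object, then $\widehat X\to\DD$ is a trivial Kan fibration of simplicial sets.
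\end{proposition}

\begin{proof}
The map is surjective on vertices by hypothesis. Fix $\sigma\colon\Delta^n\to\DD$ with $n\geq1$, and put $\sigma_k=\sigma\circ\min(-,k)$ for $0\leq k\leq n$. We prove the following by induction on $k$: every $a\colon\partial\Delta^n\to X$ over $\sigma_k$, with $a(0)$ initial in its fibre, extends to an $n$-simplex over $\sigma_k$. The case $k=n$ gives the proposition. For $k=0$ the problem lies in a single fibre, and it is solvable because $a(0)$ is initial \cite[\S1.2.12]{HTT}.

For $k\geq1$, consider the homotopy from $\sigma_{k-1}$ to $\sigma_k$ given by
\[
H=\sigma\circ\mu,\qquad\mu\colon\Delta^1\times\Delta^n\to\Delta^n,\quad\mu(t,j)=\min(j,k-1+t).
\]
It is constant on the vertex $0$. Separating the cases $j<k$ and $j\geq k$ shows that $\mu$ sends all triangles of the forms
\[
(0,j)\to(1,j)\to(1,l)\qquad\text{and}\qquad(0,j-1)\to(0,j)\to(1,j)
\]
to degenerate triangles. In particular $H$ is a Gray homotopy. By Lemma~\ref{lem:lift}, it lifts on $\Delta^1\times\partial\Delta^n$ to a homotopy which ends at $a$ and is constant on the vertex $0$. By the inductive hypothesis, this lift extends over $\{0\}\times\Delta^n$.

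Now fill the prism in the order $\pi_n,\dots,\pi_0$, so that $\pi_j$ is attached along $\Lambda^{n+1}_j$. For $j>0$ we can use (A1), since the relevant triangle is of the second form above. For $j=0$ we can use (A3), since the edge $(0,0)\to(1,0)$ is degenerate in $X$. The restriction to $\{1\}\times\Delta^n$ is the required extension of $a$.
\end{proof}

We can now prove the criterion. The source of $f$ need not be fibrant.

\begin{theorem}\label{thm:main}
Let $\DD^\dagger$ be a marked $\infty$-bicategory and let $f\colon\CC^\dagger\to\DD^\dagger$ be a map of marked scaled simplicial sets. Then (1), (2) and (3) are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item $f$ is marked cofinal.
\item $L_W(\CC^\dagger_{d\up})\to L_W(\DD^\dagger_{d\up})$ is an equivalence for all $d\in\DD$.
\item
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item For each $d$, some $u\colon d\to f(c)$ is initial both in $L_W(\CC^\dagger_{d\up})$ and in $L_W(\DD^\dagger_{d\up})$.
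\item If $u\colon d\to f(c)$ is marked, then $(c,u)$ is initial in $L_W(\CC^\dagger_{d\up})$.
\item If $e\colon d\to b$ is marked, then precomposition with $e$ sends initial objects of $L_W(\CC^\dagger_{b\up})$ to initial objects of $L_W(\CC^\dagger_{d\up})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Proposition~\ref{prop:slice}, we may apply Theorem~\ref{thm:basechange} to $E=\DD^\sharp_{d\up}$.

\medskip
For the other two implications, use Lemma~\ref{lem:replace} to choose anodyne maps $j\colon\CC^\dagger\to X$ and $k\colon\DD^\dagger\to Z$ to outer Cartesian fibrations. Choose $g\colon X\to Z$ over $\DD$ with $gj=kf$. In the commutative diagram
\[
\begin{tikzcd}
\CC^\dagger_{d\up}\arrow[r]\arrow[d]&X_{d\up}\arrow[d]&X_d\arrow[l,"\iota"']\arrow[d,"g"]\\
\DD^\dagger_{d\up}\arrow[r]&Z_{d\up}&Z_d\arrow[l,"\iota"']
\end{tikzcd}
\]
the horizontal maps are marked equivalences, by Theorem~\ref{thm:basechange} and Proposition~\ref{prop:fibre}. This identifies the functor in (2) with $g\colon X_d\to Z_d$, and the object $(c,u)$ with $u^*j(c)$. Every object of $X_d$ is equivalent to one of this form. Since $(u\circ e)^*\simeq e^*u^*$, condition (3) becomes:
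\begin{itemize}[leftmargin=3em,itemsep=1pt]
\item[(i$'$)] Each $X_d$ has an initial object, and $g$ sends it to an initial object of $Z_d$.
\item[(ii$'$)] If $u\colon d\to f(c)$ is marked, then $u^*j(c)$ is initial in $X_d$.
\item[(iii$'$)] If $e\colon d\to b$ is marked, then $e^*\colon X_b\to X_d$ preserves initial objects.
\end{itemize}
In the same way, $\id_d$ is identified with $k(d)$. By Lemma~\ref{lem:id}, and because $k$ preserves marked edges, we have
\begin{equation}\label{eq:Z}
k(d)\text{ is initial in }Z_d,\qquad e^*k(b)\simeq k(d)\ \text{ for every marked }e\colon d\to b.\tag{$*$}
\end{equation}
In particular, the analogue of (iii$'$) always holds for $Z$.

\medskip
$(2)\Rightarrow(3)$. The map $g$ is an equivalence on each fibre and commutes with transport, so (i$'$) and (iii$'$) follow from \eqref{eq:Z}. If $u$ is marked, then $g(u^*j(c))\simeq u^*k(f(c))\simeq k(d)$ is initial, which gives (ii$'$).

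\medskip
$(3)\Rightarrow(1)$. Give $\widehat X$ and $\widehat Z$ the marking and scalings pulled back from $\DD^\dagger$. By (i$'$), \eqref{eq:Z} and Proposition~\ref{prop:initial}, the projections $\widehat X\to\DD^\dagger$ and $\widehat Z\to\DD^\dagger$ lift against all monomorphisms. They are therefore weak equivalences.

We check that the inclusion $\widehat X\to X$ is a map of $\MB$ simplicial sets. It preserves the scalings because $X$ is an outer Cartesian fibration. An edge $x\to y$ of $\widehat X$ over a marked edge $e$ factors as $x\to e^*y\to y$. The object $e^*y$ is initial by (iii$'$), so $x\to e^*y$ is an equivalence. Hence $x\to y$ is marked in $X$ by Lemma~\ref{lem:cart}. The same argument applies to $\widehat Z\to Z$.

By (ii$'$), applied to degenerate edges, $j$ factors through $\widehat X$. By \eqref{eq:Z}, $k$ factors through $\widehat Z$. By (i$'$), $g$ carries $\widehat X$ into $\widehat Z$. We obtain a commutative diagram
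\[
\begin{tikzcd}
\CC^\dagger\arrow[r]\arrow[d,"f"']&\widehat X\arrow[r]\arrow[d]&X\arrow[d,"g"]\\
\DD^\dagger\arrow[r]&\widehat Z\arrow[r]&Z
\end{tikzcd}
\]
whose rows compose to the weak equivalences $j$ and $k$. The maps $\DD^\dagger\to\widehat Z$ and $\widehat X\to\widehat Z$ commute with the projections to $\DD^\dagger$, so they are weak equivalences. It follows that $\widehat Z\to Z$ is a weak equivalence, and hence so is $\widehat X\to Z$. Thus in the sequence
\[
\CC^\dagger\longrightarrow\widehat X\longrightarrow X\longrightarrow Z
\]
both composites of two consecutive maps are weak equivalences. By the 2-out-of-6 property, $\CC^\dagger\to\widehat X$ is a weak equivalence. So is its composite with $\widehat X\to\DD^\dagger$, which is $f$.
\end{proof}

The $\infty$-bicategorical Theorem A of \cite{AS} follows at once.

\begin{corollary}
If $L_W(\CC^\dagger_{d\up})\to L_W(\DD^\dagger_{d\up})$ is an equivalence for all $d\in\DD$, then $L_W(\CC^\dagger)\to L_W(\DD^\dagger)$ is an equivalence.
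\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, $f$ is a weak equivalence in $\mbD$. Apply Theorem~\ref{thm:basechange} to the identity fibration $E=\DD$.
\end{proof}

\end{document}
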